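\documentclass[11pt]{article}
\usepackage[sort]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Limit experiments for a small lead-lag effect\\ under non-Gaussian measurement errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two correlated Brownian motions, one slightly delayed relative to the other, are observed $n$ times with additive errors. Koike found the limit experiment for the time lag when the errors are Gaussian, and conjectured that irregular errors change the convergence rate. We prove this conjecture and extend his likelihood expansion to two large classes of errors. If the errors do not locally dominate the signal, or if their law has an atom, the rate is $n^{-3/2}$ and the LAN property fails; nothing else is assumed about the law. If they dominate and their Hellinger modulus grows at least like a power, the LAN property holds at a rate determined by that modulus. For instance, exponential errors of fixed size give $n^{-1}$, against $n^{-3/4}$ for Gaussian errors. Some hypothesis is necessary: we construct an error density for which the expansion fails at every rate.
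\vspace{3mm}

\noindent\textit{Keywords and phrases}: Erasure channel; Hellinger distance; Lead-lag effect; Local asymptotic normality; One-sided noise.
\end{abstract}

\section{Introduction}

Fix $\rho$ with $0<|\rho|<1$. Let $B=(B^1,B^2)$ be a two-sided Brownian motion with $B_0=0$ whose components are standard and have correlation $\rho$. Let $\epsilon^k_i$ ($k=1,2$, $i\geq1$) be i.i.d.\ with law $F$ and independent of $B$. Given a noise level $v_n\geq0$ and a time lag $\vartheta\in\mathbb R$, we write $\mathbb P_{n,\vartheta}$ for the law of the observations
\begin{equation}\label{model}
X_i=B^1_{i/n-\vartheta^-}+\sqrt{v_n}\,\epsilon^1_i,\qquad
Y_i=B^2_{i/n-\vartheta^+}+\sqrt{v_n}\,\epsilon^2_i,\qquad i=1,\dots,n,
\end{equation}
where $\vartheta^\pm=\max(\pm\vartheta,0)$. We regard $\rho$, $F$ and $v_n$ as known, and assume that $\gamma=\lim_n nv_n$ exists in $[0,\infty]$. We ask how the behavior of these experiments near $\vartheta=0$ depends on $F$.

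Without errors, \eqref{model} belongs to the class of lead-lag models of \citet{HRY}. For $F=\mathcal N(0,1)$ and bounded $v_n$, \citet{Koike} found a rate $r_n$ and statistics $\mathsf T_n,\mathsf S_n$ such that, under $\mathbb P_{n,0}$ and for every bounded sequence $u_n$,
\begin{gather}
\log\frac{\mathrm d\mathbb P_{n,r_nu_n}}{\mathrm d\mathbb P_{n,0}}
=u_n\mathsf T_n+|u_n|\mathsf S_n-\frac{u_n^2}{2}(I_n+J_n)+o_p(1),\label{expansion}\\
d_P\bigl(\mathcal L(\mathsf T_n,\mathsf S_n),\ \mathcal N(0,I_n)\otimes\mathcal N(0,J_n)\bigr)\to0.\label{CLT}
\end{gather}
Here $d_P$ is the Prokhorov distance, and in his theorem $I_n$ and $J_n$ are explicit constants. If $\gamma<\infty$, then $r_n=n^{-3/2}$ and both constants are positive. If $\gamma=\infty$, the model is locally asymptotically normal (LAN), with
\begin{equation}\label{gauss}
r_n=(v_n/n)^{3/4},\qquad I_n=I^{\mathrm{reg}}:=\frac{\rho^2}{2(\sqrt{1+\rho}+\sqrt{1-\rho})},\qquad J_n=0.
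\end{equation}

For volatility estimation, the error law is known to affect the rate. With errors of fixed size the optimal rate is $n^{-1/4}$ in the Gaussian case \citep{GJ}, whereas \citet{BJR} obtained $n^{-1/3}$ for one-sided errors, which describe quotes in a limit order book; see also \citet{BGJ}. This led \citet[Remark 2.4]{Koike} to conjecture a similar effect for the lag. Later work on lead-lag estimation has treated other signals, such as fractional Brownian motions \citep{Chiba} and point processes \citep{SHK}. We know of no earlier likelihood expansion for \eqref{model} with non-Gaussian errors.

This paper makes three contributions.
\begin{enumerate}
\item[(i)] We prove \eqref{expansion}--\eqref{CLT} for every $F$ when $\gamma<\infty$. When $\gamma=\infty$ we prove them for every $F$ with an atom, and for every $F$ whose Hellinger modulus satisfies a growth condition (Theorem \ref{thm:main}). No moments are needed, the density may have jumps or poles, and $v_n$ may be unbounded. For $v_n\equiv1$ and gamma errors of shape $\beta\in(0,2)$ the rate is $n^{-3/(2+\beta)}$, which confirms the conjecture.
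\item[(ii)] In the LAN case we show that the asymptotic Fisher information depends on $F$ only through the limit experiment of the i.i.d.\ location model, whenever that limit exists (Theorem \ref{thm:const}).
\item[(iii)] We show that the statement ``\eqref{expansion}--\eqref{CLT} hold at some rate for every $F$'' is false (Theorem \ref{thm:counter}).
\end{enumerate}

The likelihood is not explicit, and neither of the usual ways to differentiate it is available. The error density need not be differentiable. Moreover, the laws of the latent path are mutually singular for different lags, and the information that the path carries about the lag grows with the frequency. We must therefore show that the errors suppress high frequencies quickly enough, however irregular $F$ is. We do this by comparing the noisy observations with exact observations at sparse random times. \citet{BJR} made a comparison of this kind in their lower bound, by splitting a Poisson process. Ours applies to every $F$ and rests on the domination of a channel by an erasure channel \citep{PW,OP}. Once high frequencies are removed, we enclose the experiment between two product experiments, a strategy that goes back to \citet{GJ}.

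Section \ref{sec:main} states the results and derives the expansion from a few auxiliary estimates. Section \ref{sec:est} draws the consequences for estimation. The remaining proofs are in Section \ref{sec:app}.

\subsection*{General notation}

$E_n$ is the identity matrix, and $\|\cdot\|_{\rm sp}$ and $\|\cdot\|_F$ are the spectral and Frobenius norms. For random variables, $\|\cdot\|_p$ is the $L^p$ norm and $\mathcal L(\cdot)$ is the law. Intervals of indices are sets of integers. The letters $C,c$ denote positive constants independent of $n$. Likelihood ratios refer to absolutely continuous parts.

We write $V$ for the total variation distance and $H^2(P,P')=\int(\sqrt{\mathrm dP}-\sqrt{\mathrm dP'})^2$. Recall that $H^2/2\leq V\leq H$, that $H^2$ is jointly convex and subadditive over products, and that
\begin{equation}\label{CS}
\Bigl|\int\phi\,\mathrm dP-\int\phi\,\mathrm dP'\Bigr|\leq H(P,P')\bigl(\|\phi\|_{L^2(P)}+\|\phi\|_{L^2(P')}\bigr).
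\end{equation}

\section{Main result}\label{sec:main}

The Hellinger modulus of $F$ is $\psi(a)=H^2(F,F(\cdot-a))$. It is even, and $\sqrt\psi$ is subadditive. We work under one of two conditions, each of which comes with an effective sample size $N_n$.

\begin{enumerate}
\item[{[A]}] Either $\gamma<\infty$, or $F$ has an atom. In this case $N_n=n$.
\item[{[B]}] $\gamma=\infty$, and there are $c_0,\beta>0$ such that
\begin{equation}\label{growth}
\psi(ta)\geq c_0t^\beta\psi(a)\qquad(0<a\leq ta\leq1).
\end{equation}
In this case $N_n$ is any positive sequence with
\begin{equation}\label{N}
n\psi(\delta_n)\asymp N_n,\qquad\text{where }\delta_n=(N_nv_n)^{-1/2},
\end{equation}
and we assume that $N_n\to\infty$.
\end{enumerate}

\begin{rmk}\label{rmk:B}
Condition \eqref{growth} holds whenever $\psi(a)\asymp a^\beta$ as $a\downarrow0$, and more generally when $\psi$ is comparable to a regularly varying function of positive index. It implies $\psi(a)\leq C|a|^\beta$. Hence $F$ has a density, $\psi$ is continuous and bounded away from zero outside each neighborhood of $0$, and \eqref{N} can be solved with equality. Also
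\[
n/N_n\to\infty,\qquad\delta_n\to0.
\]
Indeed, if $n/N_n$ were bounded along a subsequence, then $\delta_n^2=(n/N_n)/(nv_n)\to0$ along it, contradicting \eqref{N}. Thus $\psi(\delta_n)\to0$, and so $\delta_n\to0$. In particular $N_n\to\infty$ is automatic when $v_n$ is bounded.
\end{rmk}

\begin{theorem}\label{thm:main}
Assume {\rm[A]} or {\rm[B]}, and set $r_n=N_n^{-3/2}$. There are statistics $\mathsf T_n$ and $\mathsf S_n$, with variances $I_n$ and $J_n$ under $\mathbb P_{n,0}$, for which \eqref{expansion}--\eqref{CLT} hold for every bounded sequence $u_n$. Moreover, $I_n\asymp1$ in both cases, $J_n\asymp1$ under {\rm[A]}, and $J_n\to0$ under {\rm[B]}.
\end{theorem}

The statistics are given in \eqref{ts}. Le Cam's lemmas yield the following consequence.

\begin{cor}\label{cor:limit}
Under {\rm[A]} or {\rm[B]}, $\mathbb P_{n,r_nu_n}$ and $\mathbb P_{n,0}$ are mutually contiguous for bounded $u_n$. Along any subsequence on which $(I_n,J_n)\to(I,J)$, the experiments $(\mathbb P_{n,r_nu})_{u\in\mathbb R}$ converge weakly to $(\mathcal N(uI,I)\otimes\mathcal N(|u|J,J))_{u\in\mathbb R}$. The LAN property at $\vartheta=0$ fails under {\rm[A]}. It holds under {\rm[B]}, with rate $r_n/\sqrt{I_n}$ and unit information.
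\end{cor}

The next theorem concerns the convergence of the constants.

\begin{theorem}\label{thm:const}
{\rm(a)} If $\gamma<\infty$, then $I_n$ and $J_n$ converge. If $\gamma=0$, the limits are, for every $F$,\footnote{The second limit is $\rho^2$ times the constant $J_0$ displayed in the arXiv version of \citet{Koike}. The factor $\rho^2$ also results from the computation in the appendix of that paper.}
\[
\frac{\rho^2}{2(1-\rho^2)}\qquad\text{and}\qquad\frac{3\rho^2(1+\rho^2)}{2(1-\rho^2)^2}.
\]
{\rm(b)} Assume {\rm[B]} and let $f$ be the density of $F$. Suppose that the limit
\begin{equation}\label{Psi}
\Psi(a;\alpha)=\lim_{n\to\infty}\frac n{N_n}\Bigl(1-\int\prod_{j=1}^df(x-\delta_na_j)^{\alpha_j}\mathrm dx\Bigr)
\end{equation}
exists for all $d$, all $a\in\mathbb R^d$ and all positive weights $\alpha_j$ with sum one. Then $I_n$ converges to a positive number which depends only on $\rho$ and $\Psi$.
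\end{theorem}

\begin{cor}\label{cor:ex}
Let $\gamma=\infty$. In each of the following cases the model is LAN at $\vartheta=0$ with the stated rate, provided that this rate tends to zero.
\begin{enumerate}
\item[\rm(a)] $F$ has finite Fisher information $\mathcal I$ for location. Then $r_n=(v_n/(\mathcal In))^{3/4}$ and $I_n\to I^{\rm reg}$.
\item[\rm(b)] $f$ vanishes on $(-\infty,0)$, $f(0)>0$, and $\sqrt f$ is absolutely continuous on $[0,\infty)$ with a square integrable derivative. Then $r_n=\sqrt{v_n}/(f(0)n)$, and $I_n$ tends to a positive constant depending only on $\rho$.
\item[\rm(c)] $F$ is a gamma law of shape $\beta\in(0,2)$. Then $r_n=(v_n^{\beta/2}/n)^{3/(2+\beta)}$, and $I_n$ has a positive limit.
\end{enumerate}
\end{cor}

\begin{proof}
In (a), differentiability in quadratic mean gives $\psi(a)\sim\mathcal Ia^2/4$ and $\Psi=\frac12\{\sum\alpha_ja_j^2-(\sum\alpha_ja_j)^2\}$. This is also the function $\Psi$ of Gaussian errors with $v_n\equiv1$, so the limit is the one in \eqref{gauss}.

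For (b) and (c) put $f_j=f(\cdot-\delta a_j)$. We have $1-\int\prod f_j^{\alpha_j}=\int(\sum\alpha_jf_j-\prod f_j^{\alpha_j})$, and the integrand lies between $0$ and $C\sum_{j,k}(\sqrt{f_j}-\sqrt{f_k})^2$. In (b) the region $x>\delta\max_j a_j$ thus contributes $O(\delta^2)$, and the rest contributes $f(0)\delta(\max_j a_j-\sum\alpha_ja_j)+o(\delta)$. Hence $\psi(a)\sim f(0)|a|$ and $\Psi=\max_j a_j-\sum\alpha_ja_j$. In (c), substitute $x=\delta y$ and divide by $\delta^\beta$. The integrand converges, has a locally integrable majorant, and is $O(y^{\beta-3})$ for large $y$ uniformly in $\delta$. Dominated convergence gives $\psi(a)\asymp|a|^\beta$ and \eqref{Psi}.
\end{proof}

The hypotheses of Theorem \ref{thm:main} cannot simply be dropped, even if we allow a different rate.

\begin{theorem}\label{thm:counter}
Let $v_n\equiv1$. For each $\rho$ there is an absolutely continuous law $F$, with moments of all orders, such that no positive sequence $r_n$ and no statistics $\mathsf T_n,\mathsf S_n$ satisfy \eqref{expansion}--\eqref{CLT} for all bounded $u_n$ with $I_n+J_n\asymp1$.
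\end{theorem}

\subsection{An auxiliary model}

We now prepare the proof of Theorem \ref{thm:main}. Multiply time by $n$ and space by $\sqrt n$. The observations $Z_i=(X_i,Y_i)$ become
\[
X_i=B^1_{i-\theta^-}+e^1_i,\quad Y_i=B^2_{i-\theta^+}+e^2_i,\qquad\theta=n\vartheta,\quad e^k_i=s_n\epsilon^k_i,\quad s_n=\sqrt{nv_n}.
\]
We write $P_\theta$ for their law. Unmarked expectations refer to $\theta=0$. For statements about one coordinate, let $\zeta_i$ be i.i.d.\ standard normal, let $W_i=\zeta_1+\dots+\zeta_i$, and let $e_i$ be i.i.d.\ copies of $e^1_1$ independent of $\zeta$.

The next lemma contains all that we need about $F$ for the expansion. It says that on the time scale $m=\lfloor n/N_n\rfloor$ the signal can be located about as accurately as it fluctuates.

\begin{lem}\label{lem:scale}
Assume {\rm[A]} or {\rm[B]} and let $m=\lfloor n/N_n\rfloor$.

{\rm(a)} There is $\kappa\geq1$ such that, for large $n$,
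\begin{equation}\label{P1}
H^2\bigl(\mathcal L(e_1),\mathcal L(e_1+a)\bigr)\leq\frac\kappa m\Bigl(1+\frac{a^2}m\Bigr)\qquad(a\in\mathbb R).
\end{equation}

{\rm(b)} For every $\varepsilon>0$ there are $L_0\in\mathbb N$, $R>0$ and measurable maps $\tau_n:\mathbb R^{L_0m}\to\mathbb R$ such that $\tau_n((z_i+a)_i)=\tau_n((z_i)_i)+a$ for all $z$ and $a$ and, for large $n$,
\[
P\bigl(|\tau_n((W_i+e_i)_{1\leq i\leq L_0m})|>R\sqrt m\bigr)\leq\varepsilon.
\]
\end{lem}

Put $\sigma^2=(1-|\rho|)/2$. Call an $n\times n$ matrix $A$ admissible if $|\rho|\,\|E_n+A\|_{\rm sp}\leq1-\sigma^2$. For such an $A$, let $\xi^1,\xi^2$ be jointly Gaussian standard vectors with $E[\xi^1\xi^{2\top}]=\rho(E_n+A)$, and let $P[A]$ be the law of the variables $\sum_{j\leq i}\xi^k_j+e^k_i$. Thus $P[0]=P_0$, with $\xi^k_i=B^k_i-B^k_{i-1}$. For any matrix $A$, the scores at $t=0$ along the path $t\mapsto tA$, for the latent increments and for the observations, are
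\[
Q(A)=\rho\bigl\{\tilde\xi^{1\top}A\tilde\xi^2-E[\tilde\xi^{1\top}A\tilde\xi^2]\bigr\},\qquad\mathsf U(A)=E[Q(A)\mid Z],
\]
where $\tilde\xi^1=(\xi^1-\rho\xi^2)/(1-\rho^2)$ and $\tilde\xi^2=(\xi^2-\rho\xi^1)/(1-\rho^2)$. Note that $\|Q(A)\|_4\leq C\|A\|_F$.

Let $\eta=(\sigma W_i+e_i)_{1\leq i\leq n}$, and let $\Lambda$ be the covariance matrix of $E[(\zeta_i)_{i\leq n}\mid\eta]$. We measure perturbations by the seminorm
\[
\|A\|_\Lambda^2=\trace(\Lambda A\Lambda A^\top).
\]
Since $\Lambda\preceq E_n$, we have $\|A\|_\Lambda\leq\|A\|_F$.

Finally, fix an integer $\ell\geq1$. For a finitely supported $a:\mathbb Z\to\mathbb R$, let $T(a)$ be the matrix with entries $a(j-i)1_{\{i,j>\ell\}}$, and put $\hat a(x)=\sum_da(d)e^{\mathrm idx}$. We use the kernels
\[
c_\theta(d)=(1-|d-\theta|)_+-1_{\{d=0\}},\qquad a_b(d)=\frac{\sgn(d)1_{\{|d|\leq b\}}}{b(b+1)},\qquad a_*(d)=\tfrac121_{\{|d|=1\}}-1_{\{d=0\}},
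\]
where $b\in\mathbb N$. The matrix $T(c_\theta)$ is admissible because $\|E_n+T(c_\theta)\|_{\rm sp}\leq1$. We have
\begin{equation}\label{kink}
c_\theta=\theta a_1+|\theta|a_*\qquad(|\theta|\leq1).
\end{equation}

\begin{prop}\label{prop:hell}
{\rm(a)} If \eqref{P1} holds for an integer $m$ and $2|\theta|\leq\ell\leq m\leq n$, then
\[
V(P_\theta,P[T(c_\theta)])\leq C\bigl(\sqrt{|\theta|/\ell}+\sqrt{(\ell-1)/m}\bigr),\qquad C=C(\rho,\kappa).
\]
{\rm(b)} With $C=C(\rho)$, we have $H(P[A],P[A'])\leq C\|A-A'\|_\Lambda$ for admissible $A,A'$, and $\|\mathsf U(A)\|_2\leq C\|A\|_\Lambda$ for all $A$. This remains true if the error vectors $e^1,e^2$ are independent copies of an arbitrary random vector independent of the signal.
\end{prop}

\begin{proof}
(a) By symmetry let $\theta\geq0$. In both models, replace the first $\ell-1$ pairs of observations by their errors. The signal values removed have variance at most $m$, so by \eqref{P1} this changes each law by at most $4\kappa(\ell-1)/m$ in squared Hellinger distance.

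It remains to compare the signals from time $\ell$ on. Their increments with indices $i>\ell$ have the same joint law in the two models. Under $P[T(c_\theta)]$ the signal at time $\ell$ is independent of these increments and has law $\mathcal N(0,\ell\Sigma)$, where $\Sigma$ is the covariance matrix of $B_1$. Under $P_\theta$, given all increments of $B$ after time $\ell-\theta$, its law is $\mathcal N((B^1_\ell-B^1_{\ell-\theta},0),(\ell-\theta)\Sigma)$. The expected total variation distance between these two normal laws is at most $C\sqrt{\theta/\ell}$.

(b) Let $A_t=A+t(A'-A)$. By admissibility we may write $\xi^k=\sigma\zeta^k+\chi^k$, where $\zeta^1$, $\zeta^2$ and $(\chi^1,\chi^2)$ are independent Gaussian vectors, the first two are standard, and only the cross-covariance of $\chi^1$ and $\chi^2$ depends on $t$. Define $\eta^k$ from $\zeta^k$ and $e^k$ as above, and let $q$ be the density of its vector of increments. Being a Gaussian mixture, $q$ is positive and smooth with bounded derivatives. Its logarithmic gradient, evaluated at that vector, is $-\hat\zeta^k/\sigma$, where $\hat\zeta^k=E[\zeta^k\mid\eta^k]$.

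The increments of the observations have density $p_t(x,y)=E_t[q(x-\chi^1)q(y-\chi^2)]$. Gaussian interpolation gives
\[
\partial_tp_t(x,y)=\rho\sum_{i,j}(A'-A)_{ij}E_t[\partial_iq(x-\chi^1)\partial_jq(y-\chi^2)].
\]
Hence $\partial_t\log p_t=\rho\sigma^{-2}E_t[\hat\zeta^{1\top}(A'-A)\hat\zeta^2\mid Z]$. The vectors $\hat\zeta^1,\hat\zeta^2$ are independent and centered with covariance $\Lambda$, so the Fisher information is at most $\rho^2\sigma^{-4}\|A'-A\|_\Lambda^2$. Integrating $\partial_t\sqrt{p_t}$ over $[0,1]$ gives the first claim. The information bound at $t=0$ along the path $tA$ gives the second.
\end{proof}

The next estimate quantifies the suppression of high frequencies. It needs nothing beyond \eqref{P1}.

\begin{prop}\label{prop:main}
Suppose that \eqref{P1} holds for an integer $m$ with $\ell\leq m\leq n$. If $\sum_da(d)=0$, then
\[
\|T(a)\|_\Lambda^2\leq Cn\int_{-\pi}^\pi|\hat a(x)|^2\lambda(mx)^2\mathrm dx+C\frac{\log^2(em/\ell)}{m^2}\Bigl(\sum_d|d\,a(d)|\Bigr)^2,
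\]
where $C=C(\kappa)$ and $\lambda(y)=\log(2+|y|)/(1+y^2)$.
\end{prop}

We also need to know that the position of the signal at the two ends of a long block says little about its increments in the middle. For a block $(t,t+Lm]$ set
\begin{equation}\label{fields}
\begin{aligned}
\mathcal G^-&=\sigma(Z_i-Z_j:\ t<i,j\leq t+Lm),\\
\mathcal G^+&=\sigma(Z_i-B_t:\ t<i\leq t+Lm)\vee\sigma(B_{t+Lm}-B_t).
\end{aligned}
\end{equation}

\begin{prop}\label{prop:forget}
Assume {\rm[A]} or {\rm[B]}, and let $m=\lfloor n/N_n\rfloor$ and $\theta=0$. For each $\varepsilon>0$ there is $L_1\in\mathbb N$ such that the following holds for all large $n$ and all $L\geq3L_1$. If $|Q|\leq1$ and $Q$ is a function of the increments $\xi^k_i$ with $t+L_1m<i\leq t+(L-L_1)m$, then
\[
\|E[Q\mid\mathcal G^+]-E[Q\mid\mathcal G^-]\|_2\leq\varepsilon.
\]
\end{prop}

Lemma \ref{lem:scale} and Propositions \ref{prop:main}--\ref{prop:forget} are proved in the Appendix. The last ingredient is a statistic whose mean is an explicit function of the lag.

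Take $L_0$ and $\tau_n$ from Lemma \ref{lem:scale}(b) with $\varepsilon=1/40$. Put $\hat X(t)=\tau_n(X_{t+1},\dots,X_{t+L_0m})$, and define $\hat Y(t)$ likewise. Let $q=(L_0+2)m$ and $\omega=\omega_0/\sqrt m$. For $1\leq k\leq\lfloor n/(5q)\rfloor-1$ and $t_j=(5k+j)q$, set
\begin{equation}\label{Phi}
\Phi_k=\cos\bigl(\omega\{\hat X(t_2)-\hat X(t_0)-\hat Y(t_3)+\hat Y(t_1)\}\bigr).
\end{equation}
The number of these variables is of order $N_n$.

\begin{lem}\label{lem:moment}
For $|\theta|\leq m$ the variables $\Phi_k$ are i.i.d.\ under $P_\theta$, and $E_\theta[\Phi_k]=e^{\rho\omega^2\theta}E_0[\Phi_k]$. If $\omega_0>0$ is a small enough constant, then $E_0[\Phi_k]\geq1/2$ for large $n$.
\end{lem}

\begin{proof}
$\Phi_k$ is invariant under translation of either series. By stationarity of increments we may therefore take the signal to be $(B^1_i,B^2_{i-\theta})$ for both signs of $\theta$. Different $k$ involve disjoint time intervals, which gives the first claim.

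The four location estimators involve time windows of length $L_0m$ starting at $t_0$, $t_1-\theta$, $t_2$ and $t_3-\theta$. The gaps between these windows have lengths $2m-\theta$, $2m+\theta$ and $2m-\theta$. The expression in braces in \eqref{Phi} is a sum of seven independent terms, one for each window or gap. The laws of the window terms do not depend on $\theta$. The gap terms are increments of $B^1$, $B^1-B^2$ and $-B^2$, with total variance $(8-4\rho)m-2\rho\theta$. Taking characteristic functions proves the identity.

For $\theta=0$ the expression in braces is at most $C\sqrt m$ in modulus with probability at least $4/5$. This gives the last claim.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:const}}

\begin{proof}[\upshape\textbf{Proof of Theorem \ref{thm:main}}]
Let $m=\lfloor n/N_n\rfloor$. Then $m=1$ under [A] and $m\to\infty$ under [B]. As $N:=n/m\sim N_n$, we may replace $N_n$ by $N$. Put
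\[
\theta_n=nr_n=m/\sqrt N,\qquad\theta=u_n\theta_n,\qquad\ell=\lceil mN^{-1/4}\rceil,
\]
and define
\begin{equation}\label{ts}
\mathsf T_n=\theta_n\mathsf U(T(a_1)),\qquad\mathsf S_n=\theta_n\mathsf U(T(a_*)).
\end{equation}
Proposition \ref{prop:hell}(a) shows that $V(P_\theta,P[T(c_\theta)])\to0$. Since $n\theta_n^2=m^3$, Proposition \ref{prop:main} becomes
\begin{equation}\label{scaled}
\theta_n^2\|T(a)\|_\Lambda^2\leq C\int_{|y|\leq\pi m}|m\hat a(y/m)|^2\lambda(y)^2\mathrm dy+C\frac{\log^2(eN)}N\Bigl(\sum_d|d\,a(d)|\Bigr)^2.
\end{equation}

\emph{Step 1: the orders of $I_n$ and $J_n$.}
We have $|\hat a_1(x)|\leq|x|$, $|\hat a_*(x)|\leq x^2/2$ and $\int y^2\lambda(y)^2\mathrm dy<\infty$. Hence \eqref{scaled} and Proposition \ref{prop:hell}(b) give $I_n+J_n=O(1)$. Under [B], dominated convergence gives $J_n\to0$.

The variables $\Phi_k$ involve only errors and increments with indices above $\ell$, so they have the same law under $P_{\theta'}$ and $P[T(c_{\theta'})]$. Differentiate the identity of Lemma \ref{lem:moment} at $0$ from both sides and use \eqref{kink}. This gives $E[\Phi_k\mathsf T_n]=\theta_n\rho\omega^2E[\Phi_k]$. Summing over $k$ and applying the Cauchy--Schwarz inequality, we obtain $I_n\geq cN\theta_n^2\omega^4\geq c$.

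Under [A], consider the i.i.d.\ variables $\Phi^*_k=\cos(\omega_n\{X_{3k}-X_{3k-1}-Y_{3k}+Y_{3k-1}\})$. With $\hat F$ the characteristic function of $F$,
\[
E_{\theta'}[\Phi^*_k]=|\hat F(s_n\omega_n)|^4\exp\{-\omega_n^2(1-\rho+\rho|\theta'|)\}\qquad(|\theta'|\leq1).
\]
We can choose $\omega_n\asymp1$ with $|\hat F(s_n\omega_n)|\geq c$. If $\gamma<\infty$, a small constant will do. If $s_n\to\infty$ and $F$ has an atom, we use Wiener's theorem, by which $\int_1^2|\hat F(s_nx)|^2\mathrm dx$ tends to the sum of the squared atoms. Differentiation now gives $E[\Phi^*_k\mathsf S_n]=-\theta_n\rho\omega_n^2E[\Phi_k^*]$, and $J_n\geq c$ follows as before.

\emph{Step 2: removal of high frequencies.}
Let $K\in\mathbb N$ and $b=\lceil m/K\rceil$. Put $\iota=1$ under [A] and $\iota=0$ under [B]. We claim that
\begin{equation}\label{smooth}
\lim_{K\to\infty}\limsup_{n\to\infty}\bigl\{\|T(c_\theta-\theta a_b-\iota|\theta|a_*)\|_\Lambda+\theta_n\|T(a_1-a_b)\|_\Lambda\bigr\}=0.
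\end{equation}
Under [A] both terms vanish for large $n$, by \eqref{kink}. Under [B], let $a$ be one of the kernels $a_1$, $a_b$ and (if $\theta\neq0$) $c_\theta/\theta$. For large $n$ it is supported in $[-b,b]$ and satisfies $\sum a(d)=0$ and $\sum d\,a(d)=\sum|d\,a(d)|=1$. Therefore $|\hat a(x)-\mathrm ix|\leq|x|\min(2,b|x|)$. By \eqref{scaled}, the square of the upper limit in \eqref{smooth} is at most $C\int y^2\min(1,y^2/K^2)\lambda(y)^2\mathrm dy$. This tends to $0$ as $K\to\infty$.

\emph{Step 3: independent blocks.}
Let $L\in\mathbb N$. Split $(\ell,n]$ into $k_n\sim N/L$ blocks of length $Lm$ and a shorter remainder. Let $T_L(a)$ retain the entries of $T(a)$ whose two indices lie in the same block. The kernels $a_b$ and $\iota a_*$ are bounded by $b^{-2}$ and supported in $[-b,b]$. For either of them,
\begin{equation}\label{cut}
\theta_n^2\|T(a)-T_L(a)\|_F^2\leq C\theta_n^2b^{-4}(k_nb^2+Lmb)\leq CK^2/L+o(1).
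\end{equation}
Decompose $\theta_nQ(T_L(a_b))=\sum_kQ_k$ and $\theta_nQ(T_L(\iota a_*))=\sum_kQ_k'$ according to the blocks. The pairs $(Q_k,Q_k')$ are i.i.d., and
\begin{equation}\label{L4}
\|Q_k\|_4+\|Q'_k\|_4\leq CK^{3/2}\sqrt{L/N}.
\end{equation}
Let $\mathcal G_k^\pm$ be the $\sigma$-fields \eqref{fields} of the $k$th block. Let $\mathcal H^-$ be generated by all $\mathcal G^-_k$. Let $\mathcal H^+$ be generated by all $\mathcal G_k^+$ and by the increments and errors outside the blocks. Then
\begin{equation}\label{sandwich}
\mathcal H^-\subset\sigma(Z)\subset\mathcal H^+.
\end{equation}
Set $\mathsf T^\pm=\sum_kE[Q_k\mid\mathcal G_k^\pm]$ and $\mathsf S^\pm=\sum_kE[Q'_k\mid\mathcal G_k^\pm]$. We claim that, for fixed $K$,
\begin{equation}\label{close}
\lim_{L\to\infty}\limsup_{n\to\infty}\{\|\mathsf T^+-\mathsf T^-\|_2+\|\mathsf S^+-\mathsf S^-\|_2\}=0.
\end{equation}
Consider the normalized quadratic form $\sqrt{N/L}\,Q_k$. Deleting the matrix entries with an index within $L_1m$ of an end of the block changes it by at most $C_K\sqrt{L_1/L}$ in $L^2$. The result is bounded in $L^4$, so truncation at a level $M$ changes it by at most $C_K/M$ in $L^2$. Proposition \ref{prop:forget} applies to the truncated variable divided by $M$. The same holds for $Q_k'$. Choosing first $M$, then $L_1$, then $L$, and summing variances over the blocks, we obtain \eqref{close}.

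Write $\approx$ for equality up to a term that tends to $0$ in probability as first $n$, then $L$, then $K$ tends to infinity. By \eqref{smooth}, \eqref{cut}, \eqref{sandwich}, \eqref{close}, Proposition \ref{prop:hell}(b) and, under [B], the relation $J_n\to0$,
\begin{equation}\label{scores}
\|\mathsf T_n-\mathsf T^-\|_2+\|\mathsf S_n-\mathsf S^-\|_2\approx0.
\end{equation}
Interchanging the two coordinates preserves $P_0$ and $\mathsf S^-$, and changes the sign of $\mathsf T^-$. Hence $\mathsf T^-$ and $\mathsf S^-$ are uncorrelated. Now \eqref{CLT} follows from \eqref{L4}, Lyapunov's theorem and \eqref{scores}.

\emph{Step 4: the likelihood ratio.}
Let $A_n=T_L(\theta a_b+\iota|\theta|a_*)$. For fixed $K$ and $L$, each diagonal block of $A_n$ has Frobenius norm $O(N^{-1/2})$, so $A_n$ is admissible for large $n$. Let $\mathbb L$ be the likelihood ratio of the latent increments for $A_n$ against $0$. By Proposition \ref{prop:hell}, \eqref{smooth} and \eqref{cut},
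\[
\frac{\mathrm dP_\theta}{\mathrm dP_0}\approx\frac{\mathrm dP[A_n]}{\mathrm dP_0}=E[\mathbb L\mid Z].
\]
For a small symmetric $d\times d$ matrix $D$, consider the likelihood ratio of $\mathcal N(0,E_d+D)$ to $\mathcal N(0,E_d)$. Its squared $L^2$ distance from $1+\frac12(z^\top Dz-\trace D)$ equals
\[
\det(E_d-D^2)^{-1/2}-1-\tfrac12\|D\|_F^2=O(\|D\|_F^4),
\]
uniformly in $d$. Thus $\mathbb L=\prod_k(1+u_nQ_k+|u_n|Q_k'+R_k)$, where $R_k$ is a centered function of the $k$th block and $\|R_k\|_2=O(1/N)$.

By independence, $\mathbb L^\pm=E[\mathbb L\mid\mathcal H^\pm]$ is obtained by conditioning each factor on $\mathcal G_k^\pm$. The conditioned remainders sum to $o(1)$ in $L^2$. Using \eqref{L4} and a Taylor expansion of the logarithm, we obtain, with $\Delta^\pm=u_n\mathsf T^\pm+|u_n|\mathsf S^\pm$,
\[
\log\mathbb L^-=\Delta^--\tfrac12\|\Delta^-\|_2^2+o_p(1),\qquad
E[(\mathbb L^\pm)^2]=\exp(\|\Delta^\pm\|_2^2)+o(1).
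\]
Since $\|\Delta^\pm\|_2\leq C_K$, relations \eqref{sandwich} and \eqref{close} give
\[
\|E[\mathbb L\mid Z]-\mathbb L^-\|_2^2\leq E[(\mathbb L^+)^2]-E[(\mathbb L^-)^2]\approx0.
\]
Together with \eqref{scores}, this shows that
\[
\frac{\mathrm dP_\theta}{\mathrm dP_0}\approx\exp\Bigl\{u_n\mathsf T_n+|u_n|\mathsf S_n-\frac{u_n^2}2(I_n+J_n)\Bigr\}.
\]
Neither side depends on $K$ or $L$, and the exponent is tight. This proves \eqref{expansion}.
\end{proof}

\begin{proof}[\upshape\textbf{Proof of Theorem \ref{thm:const}}]
Translate the first block to $(0,Lm]$. The $\sigma$-field generated by $Z_1,\dots,Z_{Lm}$ then lies between $\mathcal G^-$ and $\mathcal G^+$. By \eqref{close} and \eqref{scores},
\begin{equation}\label{oneblock}
I_n\approx L^{-1}\bigl\|E[\sqrt NQ_1\mid Z_1,\dots,Z_{Lm}]\bigr\|_2^2,
\end{equation}
and likewise for $J_n$ with $Q_1'$. If the right side converges for all fixed $K$ and $L$, then $I_n$ converges, and its limit is determined by those limits.

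(a) Here $m=1$, and $\sqrt NQ_1$ is a fixed polynomial $Q$ of the vector $(B_1,\dots,B_L)$. Let $\phi$ be the density of this vector. Put $p_s(z)=E[\phi(z-s\epsilon)]$ and $g_s(z)=E[(Q\phi)(z-s\epsilon)]$. The squared norm in \eqref{oneblock} is $\int g_s^2/p_s$ at $s=s_n$. The integrand is continuous in $s\geq0$. It is dominated by $E[(Q^2\phi)(z-s\epsilon)]$, which is continuous in $s$ and has a constant integral. Hence the integral is continuous in $s$, and $I_n$ converges. The same argument applies to $J_n$.

For $\gamma=0$ the limits are therefore those for $v_n\equiv0$. They follow from the formula
\[
\|Q(A)\|_2^2=\rho^2(1-\rho^2)^{-2}(\|A\|_F^2+\rho^2\trace A^2),
\]
since $\|T(a_1)\|_F^2\sim n/2$ and $\|T(a_*)\|_F^2\sim3n/2$.

(b) Realize $B_i=\sqrt m\,w(i/m)$ with one Brownian motion $w$ on $[0,L]$. Then $\sqrt NQ_1$ converges in $L^2$ to
\[
\frac{\rho K^2}{1-\rho^2}\iint_{0<t-s<1/K}(\mathrm dw^1_s\,\mathrm dw^2_t-\mathrm dw^2_s\,\mathrm dw^1_t).
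\]
Conditional expectation is a contraction of $L^2$. So it suffices to show that, for every finitely valued function $\bar Q$ of $w$, the minimal mean squared error in estimating $\bar Q$ converges to a limit determined by $\Psi$.

Given $\varepsilon\in(0,1/2)$, choose a step path $\bar w$, which is a function of $w$ with finitely many possible values, such that $P(\|w-\bar w\|_\infty>\varepsilon)\leq\varepsilon$. The observations divided by $s_n$ are $\delta w(i/m)+\epsilon_i$, where $\delta=\sqrt m/s_n\sim\delta_n$. Replace them by $\delta_n\bar w(i/m)+\epsilon_i$. By \eqref{growth} and \eqref{N}, this changes their joint law with $w$ by at most $\varepsilon+C(L\varepsilon^\beta)^{1/2}$ in total variation, for large $n$. As $\bar Q$ is bounded, it is enough to treat the modified observations.

This is a Bayes problem whose parameter $(\bar w,\bar Q)$ takes finitely many values. By \eqref{Psi}, the Hellinger transform of any finite list of paths $\bar w_1,\dots,\bar w_d$ with weights $\alpha$ converges to
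\[
\exp\Bigl\{-\sum_{k=1}^2\int_0^L\Psi(\bar w^k_1(t),\dots,\bar w^k_d(t);\alpha)\,\mathrm dt\Bigr\}.
\]
For a finite parameter set, convergence of all Hellinger transforms implies convergence in Le Cam's distance to the experiment that their limits determine. Minimal Bayes risks for bounded losses then converge as well \citep[Chapters 2--3]{LeCam}. This completes the proof.
\end{proof}

We close the section with two remarks.

\begin{rmk}
A lower bound on the rate holds for every $F$. Let $m$ be any sequence of integers satisfying \eqref{P1} with a fixed $\kappa$, and suppose that $N=n/m\to\infty$. Since $|\hat c_\theta(x)|\leq|\theta x|$, Proposition \ref{prop:hell} and \eqref{scaled} show that $V(\mathbb P_{n,\vartheta_n},\mathbb P_{n,0})\to0$ whenever $\vartheta_n=o(N^{-3/2})$.
\end{rmk}

\begin{rmk}
We have no closed form for the constants in Corollary \ref{cor:ex}(b)--(c). When $\gamma=\infty$ and $F$ has an atom, we prove that $I_n\asymp J_n\asymp1$, but not that these sequences converge. Conditions [A] and [B] are sufficient for the expansion, and we do not claim that they are necessary.
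\end{rmk}

\section{Estimation of the lag parameter}\label{sec:est}

Lemma \ref{lem:moment} suggests a moment estimator. Let $\bar\Phi$ be the average of the variables \eqref{Phi}, and let $\bar\Phi'$ be the same average with $X$ and $Y$ interchanged. Set
\[
\hat\vartheta_n=\frac1{2n\rho\omega^2}\log\frac{\bar\Phi}{\bar\Phi'}
\]
if both averages are positive, and $\hat\vartheta_n=0$ otherwise. This estimator attains the rate $r_n$ on a range of lags much wider than $r_n$.

\begin{theorem}
Assume {\rm[A]} or {\rm[B]}. Then
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\sup_{|\vartheta|\leq1/(2N_n)}\mathbb P_{n,\vartheta}(|\hat\vartheta_n-\vartheta|>Mr_n)=0.
\]
No estimator has an error $o_p(r_n)$ under both $\mathbb P_{n,0}$ and $\mathbb P_{n,r_n}$.
\end{theorem}

\begin{proof}
We have $|\theta|=n|\vartheta|\leq m$. By Lemma \ref{lem:moment} and symmetry, the two averages have means $e^{\pm\rho\omega^2\theta}E_0[\Phi_1]$, which are bounded away from zero, and variances $O(1/N_n)$. Hence $\log(\bar\Phi/\bar\Phi')=2\rho\omega^2\theta+O_p(N_n^{-1/2})$ uniformly in $\theta$. As $n\omega^2\asymp N_n$, the first claim follows. The second follows from the contiguity in Corollary \ref{cor:limit}.
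\end{proof}

In the LAN case the local efficiency bound is sharp.

\begin{theorem}
Assume {\rm[B]}. Let $l:[0,\infty)\to[0,\infty)$ be bounded, continuous and nondecreasing, and let $\zeta\sim\mathcal N(0,1)$. Every sequence of estimators $\vartheta_n^*$ satisfies
\[
\lim_{M\to\infty}\liminf_{n\to\infty}\sup_{|\vartheta|\leq Mr_n}\mathbb E_{n,\vartheta}\bigl[l(\sqrt{I_n}\,r_n^{-1}|\vartheta^*_n-\vartheta|)\bigr]\geq E[l(|\zeta|)].
\]
Equality holds for $\vartheta_n^*=r_n\mathsf T_n/I_n$.
\end{theorem}

\begin{proof}
The inequality is the local asymptotic minimax theorem \citep[Chapter 8]{Vaart} for the LAN family of Corollary \ref{cor:limit}. By Le Cam's third lemma, $(\mathsf T_n-u_nI_n)/\sqrt{I_n}$ is asymptotically standard normal under $\mathbb P_{n,r_nu_n}$ for every bounded $u_n$. This gives the equality.
\end{proof}

\section{Appendix: Remaining proofs}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:scale}}

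Under [A] we have $m=1$, and (a) holds with $\kappa=2$. If $\gamma<\infty$, the errors $e_1$ are tight, so (b) holds with $L_0=1$ and $\tau_n(z)=z_1$.

Suppose that $s_n\to\infty$ and that $F$ has an atom. Let $p^*$ be the largest mass of a point, and let $x^*$ be the smallest point of mass $p^*$. Choose $p\in(0,p^*)$ larger than every point mass below $p^*$. Define
\[
\tau_n(z)=\min\bigl\{z_i:\ \#\{j\leq L_0:|z_j-z_i|\leq L_0\}>pL_0\bigr\}-s_nx^*,
\]
with $\tau_n(z)=z_1$ if the set is empty. For large $L_0$ and then large $n$, the following hold together with probability at least $1-\varepsilon$:
\begin{itemize}
\item $|W_i-W_j|\leq L_0$ for $0\leq i,j\leq L_0$;
\item the values taken by more than $pL_0$ of the variables $e_i/s_n$ are exactly the points of mass $p^*$, by the Glivenko--Cantelli theorem;
\item unequal errors $e_i$ differ by more than $2L_0$.
\end{itemize}
On this event $\tau_n((W_i+e_i)_i)=W_j$ for some $j$. Thus (b) holds with $R=L_0$.

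Now assume [B], and put $\delta=\sqrt m/s_n\sim\delta_n$. By \eqref{growth}, \eqref{N} and subadditivity, $\psi(\delta)\asymp1/m$. Using also Remark \ref{rmk:B}, we get $1/\delta\leq Cm^{1/\beta}$ and
\begin{equation}\label{twosided}
m\psi(\delta a)\leq C\quad(|a|\leq1),\qquad m\psi(\delta a)\geq c\min(m,|a|^\beta)\quad(|a|\geq1).
\end{equation}
The first bound and subadditivity give (a).

For (b) we take $L_0=1$ and use robust tests between the points of a grid, in the manner of Le Cam and \citet{Birge}. Let $f_x$ be the density of $e_1+x$, and put $t_{x,y}=(f_y-f_x)/(f_y+f_x)$, with $0/0=0$. Say that $x$ beats $y$ if $\sum_{i=2}^mt_{x,y}(z_i)<0$. Two points cannot beat each other. In the grid $\{z_1+j\sqrt m:|j|\leq m^{2/\beta}\}$, let $\tau_n(z)$ be the smallest point that beats all grid points at distance at least $R_1\sqrt m$ from it. If there is none, let $\tau_n(z)=z_1$. This map is translation equivariant.

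Let $z_i=W_i+e_i$. Then $z_1/\sqrt m=O_p(m^{1/\beta})$. For a suitable $R_0$ and large $n$, with probability at least $1-\varepsilon/2$, the grid contains a point $x$ with $|x|\leq\sqrt m$, and $\max_i|W_i|\leq R_0\sqrt m$. Condition on $(W,z_1)$ in this event.

Let $y=x+j\sqrt m$ with $|j|\geq R_1$, and write $t=t_{x,y}$ and $D=\int(f_y-f_x)^2/(f_y+f_x)$. Then
\[
D\geq\psi(\delta j),\qquad\int tf_x=-D/2,\qquad\int t^2f_x\leq D.
\]
The density of $z_i$ is within Hellinger distance $h$ of $f_x$, where $h^2\leq\kappa(1+(R_0+1)^2)/m$. By \eqref{twosided}, $h\leq\sqrt D/10$ if $R_1$ and $n$ are large. It follows that $E[t(z_i)^2]\leq(\sqrt D+h)^2\leq2D$ and, by \eqref{CS}, that $E[t(z_i)]\leq-D/4$. As $|t|\leq1$, we get $E[e^{t(z_i)/16}]\leq e^{-D/128}$.

So the probability that $x$ fails to beat some such $y$ is at most
\[
\sum_{R_1\leq|j|\leq2m^{2/\beta}}\exp\{-c\min(m,|j|^\beta)\}.
\]
This is below $\varepsilon/2$ for large $R_1$ and $n$. If $x$ beats them all, then $|\tau_n-x|<R_1\sqrt m$. \qed

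\subsection{Proof of Proposition \ref{prop:main}}

The first lemma is an $L^2$ form of the comparison with erasure channels in \citet{PW}. The role of the Hellinger diameter is noted in \citet{OP}. We include a proof.

\begin{lem}\label{lem:erasure}
Let $G\in L^2$ and $x_1,\dots,x_k$ be random variables, with $x_i$ taking values in a set $\mathcal X_i$. Given these, let $y_i\sim K_i(x_i)$ be independent, where the Markov kernels satisfy $H^2(K_i(x),K_i(x'))\leq p/2$ for $x,x'\in\mathcal X_i$. Let $S$ be an independent random set containing each index independently with probability $p\wedge1$. Then
\[
\|E[G\mid y_1,\dots,y_k]\|_2\leq\|E[G\mid S,(x_i)_{i\in S}]\|_2.
\]
\end{lem}

\begin{proof}
We may assume $p<1$. First let $k=1$ and $\phi(y)=E[G\mid y]-E[G]$. Let $x'$ be an independent copy of $x$. By \eqref{CS},
\[
\|E[\phi\mid x]\|_2^2=\tfrac12E[(K\phi(x)-K\phi(x'))^2]\leq p\|\phi\|_2^2.
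\]
Now $\|\phi\|_2^2$ is the covariance of $E[G\mid x]$ and $E[\phi\mid x]$. Hence $\|\phi\|_2^2\leq p\|E[G\mid x]-E[G]\|_2^2$, that is,
\[
E\bigl[E[G\mid y]^2\bigr]\leq(1-p)E[G]^2+pE\bigl[E[G\mid x]^2\bigr].
\]
This is the claim. For general $k$, replace the outputs one at a time, applying this inequality conditionally on all the other current outputs.
\end{proof}

Our kernels have a small Hellinger diameter only on bounded sets. We deal with this by revealing a noisy upper bound for the oscillation of the path. For a vector $g$ and an interval $I$, write $g(I)=\sum_{i\in I}g_i$.

\begin{lem}\label{lem:cell}
Assume \eqref{P1} and let $1\leq k\leq m$. Put $\pi_0=\pi_k=1$ and $\pi_i=1/m$ for $0<i<k$. Then $G=\sum_{i=1}^kg_i\zeta_i$ satisfies
\[
\|E[G\mid W_k,\eta_1,\dots,\eta_k]\|_2^2\leq C(\kappa)\mathcal D,\qquad
\mathcal D:=\sum_{0\leq i<i'\leq k}\pi_i\pi_{i'}\frac{g((i,i'])^2}{i'-i}.
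\]
\end{lem}

\begin{proof}
The case $k=1$ is trivial. Let $\bar W_i=W_i-(i/k)W_k$, and let $i_+,i_-\in\{1,\dots,k\}$ be the a.s.\ unique points where $\bar W$ is largest and smallest. Each of them is uniformly distributed, because the increments of $\bar W$ are exchangeable and sum to zero.

Let $\Gamma$ be an independent variable with density $\varphi(x)=\frac12x^2e^{-x}1_{\{x>0\}}$, and put
\[
M=m^{-1/2}(\bar W_{i_+}-\bar W_{i_-})+\Gamma,\qquad\Xi=(\varphi'/\varphi)(\Gamma)=2/\Gamma-1.
\]
Uniformly in $k$ and $m$, we have $P(M>x)\leq Ce^{-cx}$ and $E[\Xi^2(1+M^2)]\leq C$.

For $j\geq1$, let $S_j$ be an independent random subset of $\{0,\dots,k\}$. It contains $0$ and $k$, and contains each other point independently with probability $1\wedge(10\kappa j^2/m)$. Put $S=S_{\lceil M\rceil}$. Given $(W_k,M)$, each $\sigma W_i$ lies in a known interval of length $2M\sqrt m$. By \eqref{P1} and Lemma \ref{lem:erasure}, applied conditionally on $(W_k,M)$,
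\begin{equation}\label{dom}
\|E[G\mid W_k,\eta_1,\dots,\eta_k]\|_2\leq\|E[G\mid M,S,W_S]\|_2.
\end{equation}

Let $h_i=g((0,i])$. For a fixed set $A\ni0,k$, let $h^A$ be the linear interpolation of $h$ with nodes $A$. Put $r^A=h-h^A$ and $G^A=\sum_i(h^A_i-h^A_{i-1})\zeta_i$. The variance of $G^A$ is $\mathcal E(A)=\sum(h_{i'}-h_i)^2/(i'-i)$, where the sum runs over consecutive points $i<i'$ of $A$.

Moving $W$ in the direction $r^A$ leaves $W_A$ fixed and moves $\bar W$ in the same direction. The conditional density of $M$ given $W$ is $y\mapsto\varphi(y-m^{-1/2}(\bar W_{i_+}-\bar W_{i_-}))$, which is Lipschitz in $W$. Gaussian integration by parts in the direction $r^A$ therefore gives
\[
E[G-G^A\mid M,W_A]=-m^{-1/2}E[\Xi\,(r^A_{i_+}-r^A_{i_-})\mid M,W_A].
\]
The law of $S$ given $(W,\Gamma)$ depends only on $M$. So the identity persists with $S$ in place of $A$ and with conditioning on $(M,S,W_S)$. The square of the right side of \eqref{dom} is thus at most
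\[
2E[(G^S)^2]+\frac2mE[\Xi^2(r^S_{i_+}-r^S_{i_-})^2].
\]

Since $G^A$ is Gaussian, the Cauchy--Schwarz inequality yields
\[
E[(G^S)^2]\leq\sqrt3\sum_{j\geq1}P(M>j-1)^{1/2}E[\mathcal E(S_j)]\leq C\sum_{j\geq1}e^{-cj}j^4\mathcal D\leq C\mathcal D.
\]
For the second term let $r=r^{\{0,k\}}$. Then $r^A$ is $r$ minus its interpolation, so $(r^A_i)^2\leq2r_i^2+2\sum_{i'\in A}r_{i'}^2$. The points $i_\pm$ are uniform and independent of $\Xi$. Given $(W,\Gamma)$, an interior point lies in $S$ with probability at most $C(1+M^2)/m$. Hence the second term is at most
\[
\frac Cm\Bigl(\frac1k+\frac1m\Bigr)\sum_{0<i<k}r_i^2\leq\frac C{mk}\sum_{0<i<k}(h_i^2+h_k^2)\leq C\mathcal D.\qedhere
\]
\end{proof}

\begin{proof}[\upshape\textbf{Proof of Proposition \ref{prop:main}}]
Extend $g\in\mathbb R^n$ by zero, and continue $\zeta$ and $e$ beyond $n$. For $o\in\{1,\dots,m\}$, cut the positive integers into cells at $0,o,o+m,o+2m,\dots$, and reveal $W$ at these points in addition to $\eta$. The resulting data split into independent pieces of the form treated in Lemma \ref{lem:cell}. So $g^\top\Lambda g=\|E[g^\top\zeta\mid\eta]\|_2^2$ is at most $C$ times the sum of the quantities $\mathcal D$ over the cells.

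Average this bound over $o$, and consider the coefficient of $g(I)^2/|I|$ for $I=(i,i']$. If $i=0$, it is at most $2/m$. If $i>0$, it is at most $3/m^2$ when $|I|<m$, and at most $1/m$ when $|I|=m$. Splitting an interval of length $m$ at a uniformly chosen point gives
\[
\sum_{|I|=m}g(I)^2\leq\frac4m\sum_{|I|\leq m}g(I)^2\leq4\sum_{|I|\leq m}\frac{g(I)^2}{|I|}.
\]
We conclude that
\begin{equation}\label{form}
g^\top\Lambda g\leq\frac C{m^2}\sum_{1\leq|I|\leq m}\frac{g(I)^2}{|I|}+\frac Cm\sum_{i=1}^m\frac{g((0,i])^2}i.
\end{equation}

If $g$ is supported in $(\ell,n]$, we may intersect every interval with $(\ell,n]$. Then \eqref{form} takes the form
\begin{equation}\label{weights}
g^\top\Lambda g\leq C\sum_{I\subset(\ell,n]}w(I)g(I)^2,\qquad w=w_0+w_1,\qquad w_0(I)=\frac{1_{\{|I|\leq m\}}}{m^2|I|}.
\end{equation}
The weight $w_1\geq0$ comes from the intervals that were shortened, and $\sum_Iw_1(I)\leq w_*:=(2+\log(m/\ell))/m$. Consequently
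\[
\|T(a)\|_\Lambda^2\leq C\sum_{I,J}w(I)w(J)\bigl(1_I^\top T(a)1_J\bigr)^2.
\]

Consider first the terms involving $w_1$. The intervals containing a given point have total weight at most $2w_*$, so $\sum_Jw(J)g(J)^2\leq2w_*(\sum_j|g_j|)^2$. Since $\sum a(d)=0$, the vector $T(a)^\top1_I$ is a restriction of $\sum_da(d)(1_{I+d}-1_I)$. Hence
\begin{equation}\label{l1}
\sum_j|(T(a)^\top1_I)_j|\leq2\sum_d|d\,a(d)|,
\end{equation}
and the same bound holds for $T(a)1_J$. These terms therefore contribute at most $Cw_*^2(\sum|d\,a(d)|)^2$.

In the terms $w_0(I)w_0(J)$, let $J$ run over all intervals in $\mathbb Z$ and use the untruncated kernel $a(j-i)$. This only adds nonnegative terms. There are at most $n$ intervals $I$ of each length. Parseval's identity in the position of $J$ bounds the sum by
\[
\frac n{2\pi}\int_{-\pi}^\pi|\hat a(x)|^2\Bigl(\frac1{m^2}\sum_{k=1}^m\frac{\sin^2(kx/2)}{k\sin^2(x/2)}\Bigr)^2\mathrm dx.
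\]
The ratio of squared sines is at most $\min(k^2,\pi^2/x^2)$. So the expression in parentheses is at most $C\lambda(mx)$, and the proof is complete.
\end{proof}

\subsection{Proof of Proposition \ref{prop:forget}}

We may take the block to be $(0,Lm]$. Given $\varepsilon\in(0,1)$, take $L_0$, $R$ and $\tau_n$ from Lemma \ref{lem:scale}(b). Put $R'=R/\varepsilon$, choose $\delta_0\in(0,1)$ with $4\delta_0\kappa(2+R'^2)\leq\varepsilon^2$, and let $k=\lceil\delta_0m\rceil\leq m$. The integer $L_1>L_0$ is chosen below.

For $t=k,2k,\dots,L_1k$, write $t'=Lm-t$. Let $\mathcal F_t$ be generated by $Z_1,\dots,Z_{Lm}$ and by the $B_i$ with $0\leq i\leq t$ or $t'\leq i\leq Lm$. These $\sigma$-fields increase with $t$ and contain $\mathcal G^+$. The martingale $M_t=E[Q\mid\mathcal F_t]$ is bounded by $1$. Hence there are consecutive indices $t$ and $s=t+k$ with
\begin{equation}\label{pigeon}
\|M_s-M_t\|_2\leq(L_1-1)^{-1/2}.
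\end{equation}
By independence of increments, $M_t$ is a function of $(Z_i-B_t)_{t\leq i\leq t'}$ and $B_{t'}-B_t$. The analogous statement holds for $M_s$.

Let $D=(Z_i-Z_s)_{s\leq i\leq s'}$, which is $\mathcal G^-$-measurable. Applying $\tau_n$ to each coordinate, define
\begin{align*}
\alpha&=\bigl(\tau_n(Z_{s+1},\dots,Z_{s+L_0m})-B_s,\ \tau_n(Z_{s'-1},\dots,Z_{s'-L_0m})-B_{s'}\bigr)\in\mathbb R^4,\\
\Delta&=(B_s-B_t,\ B_{s'}-B_{t'})\in\mathbb R^4,\\
U&=\bigl((Z_i-B_t)_{t\leq i<s},\ (Z_i-B_{t'})_{s'<i\leq t'}\bigr).
\end{align*}
The pairs $(D,\alpha)$ and $(\Delta,U)$ are independent. By equivariance, $(D,\alpha)$ determines $Z_s-B_s$ and $Z_{s'}-B_{s'}$, while $(D,\alpha+\Delta)$ determines $Z_s-B_t$ and $Z_{s'}-B_{t'}$. So there are functions $\phi,\phi'$, bounded by $1$, with
\[
M_s=\phi(D,\alpha),\qquad M_t=\phi'(D,\alpha+\Delta,U).
\]

Let $\tilde P$ make $\Delta$ uniform on $[-R'\sqrt m,R'\sqrt m]^4$, and keep all conditional laws given $\Delta$. As $\delta_0m\leq k\leq m$, the density of $\tilde P$ with respect to the original measure is bounded by a constant depending only on $\rho$, $R'$ and $\delta_0$. By \eqref{pigeon}, we can choose $L_1$ so that $\tilde E|M_s-M_t|\leq\varepsilon$. We now make two substitutions under $\tilde P$.

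First, $U$ is a vector of errors, $4(k-1)$ of which are shifted by signal increments. Given $\Delta$, these increments have second moments at most $(R'^2+1)m$. By \eqref{P1} and $k-1\leq\delta_0m$, replacing $U$ by an independent vector $U^*$ of unshifted errors costs at most $\varepsilon$ in total variation.

Second, all coordinates of $\alpha$ lie in $[-R\sqrt m,R\sqrt m]$ with probability at least $1-4\varepsilon$. As $\Delta$ is uniform on a cube, the laws of $(D,\alpha,\alpha+\Delta)$ and $(D,\alpha,\Delta)$ are within $4\varepsilon+2R/R'=6\varepsilon$ in total variation.

It follows that $\tilde E|\phi(D,\alpha)-\phi'(D,\Delta,U^*)|\leq15\varepsilon$. Integrate out $(\Delta,U^*)$. Since $(D,\alpha)$ has its original law under $\tilde P$, we obtain a function $\phi''$, bounded by $1$, with $\|M_s-\phi''(D)\|_2^2\leq30\varepsilon$. Finally, $\mathcal G^-\subset\mathcal G^+\subset\mathcal F_s$, so
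\[
\|E[Q\mid\mathcal G^+]-E[Q\mid\mathcal G^-]\|_2\leq\|M_s-E[M_s\mid\mathcal G^-]\|_2\leq\sqrt{30\varepsilon}.
\]
Since $\varepsilon$ is arbitrary, this proves the proposition. \qed

\subsection{Proof of Theorem \ref{thm:counter}}

In the example, rare observations reveal the signal modulo a fine lattice. Information on a lag of order $1/n$ arises when four of them occur close together, and the expected number of such coincidences stays bounded.

Let $n_0=1$ and $n_k=2^{10^k}$ for $k\geq1$. Let $p_k=c_*n_k^{-1/4}$ for $k\geq1$ and $p_0=1-\sum_{k\geq1}p_k$, where $c_*\in(0,1)$ is chosen below. Write $\langle x\rangle$ for the smallest multiple of $2\pi$ not below $x$. To generate an error, draw a label $k$ with probability $p_k$ and independent standard normal variables $\mathsf g,\mathsf g'$, and set
\[
\epsilon=\log n_k+n_k^{-1/2}\bigl(\langle\sqrt{n_k}\,\mathsf g\rangle+\mathsf g'\bigr).
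\]
The resulting law $F$ has a density and moments of all orders. From now on $n=n_k$ with $k\to\infty$, and $p=p_k$. We shall prove that
\begin{gather}
\liminf H(P_1,P_0)>0,\label{lower}\\
\limsup H^2(P_\theta,P_0)\leq C(\rho)c_*^4\quad\text{for every bounded sequence }\theta.\label{upper}
\end{gather}

These two facts imply the theorem. Choose $c_*$ with $C(\rho)c_*^4<1$, and suppose that \eqref{expansion}--\eqref{CLT} hold with $I_n+J_n\asymp1$. Square roots of likelihood ratios are uniformly integrable, so
\[
H^2(P_{nr_nu_n},P_0)=2-2\exp\{-u_n^2(I_n+J_n)/8\}+o(1).
\]
If $nr_n\to\infty$, the choice $u_n=1/(nr_n)$ contradicts \eqref{lower}. Otherwise $nr_n$ is bounded along a subsequence, and a large constant $u_n$ contradicts \eqref{upper}.

\begin{proof}[Proof of \eqref{lower}]
With probability tending to one, no label exceeds $k$, and the observations with label $k$ are exactly those above $\frac12\log n$ in the original units. We may therefore treat them as marked. Let $\Phi_i$ equal $\cos(X_{3i}-X_{3i-1}-Y_{3i}+Y_{3i-1})$, in the rescaled units, if all four observations are marked, and $0$ otherwise. For $\theta\in\{0,1\}$ these variables are i.i.d., with
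\[
E_\theta[\Phi_i]=p^4e^{-3+\rho-\rho\theta},\qquad E_\theta[\Phi_i^2]\leq p^4.
\]
By \eqref{CS}, the two laws of $\Phi_i$ have squared Hellinger distance at least $cp^4$. There are $\lfloor n/3\rfloor$ variables and $np^4=c_*^4$, so \eqref{lower} follows.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Put $\nu=n^{9/10}$ and $\ell=\lceil\log^2n\rceil$. A rescaled error with a label below $k$ contains an independent $\mathcal N(0,\nu)$ summand. By convexity, \eqref{P1} holds with $m=\lfloor n^{1/4}\rfloor$. So Proposition \ref{prop:hell}(a) lets us replace $P_\theta$ by $P[A]$, where $A=T(c_\theta)$.

In each coordinate let $S$ be the set of times with label $k$. Condition the labels on the event that none exceeds $k$, that $S\cap[1,\ell]=\emptyset$, and that no five points of $S$ lie within distance $4\ell$ of each other. This event has probability $1-o(1)$, because $np_{k+1}+\ell p+n\ell^4p^5\to0$. By Proposition \ref{prop:hell}(b), it remains to bound $\|A\|_\Lambda$ for the conditioned errors.

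The number $g^\top\Lambda g$ is the Fisher information about $t$ at $t=0$ carried by $\eta$ when $\zeta\sim\mathcal N(tg,E_n)$. Let $G_i=\sigma W_i+\sqrt\nu\,\mathsf g_i$, with independent standard normal $\mathsf g_i$. We can simulate $\eta$ from the labels, from $G$, and from the phases $\sigma W_s\bmod2\pi$, $s\in S$. For $i\notin S$ we add independent noise to $G_i$. For $s\in S$ we raise the noise variance of $G_s$ to $n$, round up to the next point of $\sigma W_s+2\pi\mathbb Z$, and add independent noise. By the chain rule for Fisher information,
\[
g^\top\Lambda g\leq g^\top\Lambda_0g+E[\mathcal J].
\]
Here $\Lambda_0$ is the matrix $\Lambda$ for $\mathcal N(0,\nu)$ errors, and $\mathcal J$ is the information in the phases given $G$ and the labels.

Given $G$, the vector $\sigma W$ is Gaussian with precision form
\[
\mathcal E(x)=\sigma^{-2}\sum_i(x_i-x_{i-1})^2+\nu^{-1}\sum_ix_i^2\qquad(x_0=0).
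\]
Its mean depends on $t$ through a term $th$, where $h_0=0$ and $h$ has increments $\sigma(E_n-\Lambda_0)g$. In particular $\sum_i(h_i-h_{i-1})^2\leq\|g\|^2$.

If $s\in S$ has a predecessor $s^-$ in $S$ with $s-s^-\leq\ell$, put $D_sx=x_s-x_{s^-}$ and $d_s=s-s^-$. Otherwise put $D_sx=x_s$ and $d_s=\ell$, and say that $s$ starts a cluster. Each cluster has at most four points. Observing the phases is the same as observing $D_s(\sigma W)\bmod2\pi$ for $s\in S$.

Extend a vector $(x_s)_{s\in S}$ linearly inside each cluster, and let it decrease linearly to zero over $\lfloor\ell/2\rfloor$ steps on both sides. On a cluster we have $\max x_s^2\leq4\ell\sum(D_sx)^2/d_s$. Since $\ell^2\leq\nu$, the extension satisfies
\[
\mathcal E(x)\leq c_1^{-1}\sum_{s\in S}(D_sx)^2/d_s,\qquad c_1=c_1(\rho)>0.
\]
The precision form of a Gaussian marginal is the minimum of $\mathcal E$ over all extensions. So the conditional covariance matrix of $(D_s(\sigma W))_{s\in S}$ dominates $c_1\diag(d_s)$. This vector is therefore a sum of independent $\mathcal N(tD_sh,c_1d_s)$ coordinates and an independent vector whose law is free of $t$.

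By its Fourier series, a normal law of variance $y\geq c_1$ reduced modulo $2\pi$ has location information at most $Ce^{-y}$. Hence
\[
\mathcal J\leq C\sum_{s\in S}(D_sh)^2e^{-c_1d_s}.
\]
The points that start clusters contribute at most $Cn^2e^{-c_1\ell}\|g\|^2=o(p^2)\|g\|^2$. A given pair of times lies in $S$ with probability at most $2p^2$, and $\sum_i(h_{i+d}-h_i)^2\leq d^2\|g\|^2$. So the other points contribute at most $Cp^2\sum_dd^2e^{-c_1d}\|g\|^2$ in expectation. We have shown that $\Lambda\preceq\Lambda_0+C(\rho)p^2E_n$, and thus
\[
\|A\|_\Lambda^2\leq\|A\|_{\Lambda_0}^2+Cp^2\trace\{\Lambda_0(AA^\top+A^\top A)\}+C(\rho)p^4\|A\|_F^2.
\]

Errors with law $\mathcal N(0,\nu)$ satisfy \eqref{P1} with $m_0=\lfloor\sqrt\nu\rfloor$. By Proposition \ref{prop:main}, the first term is $O(n/m_0^3+\log^2n/m_0^2)=o(1)$. By \eqref{weights} and \eqref{l1}, the second is $O(p^2\sum_Iw(I))=O(p^2n\log n/m_0^2)=o(1)$. Finally $\|A\|_F^2\leq4n$, so the third is at most $4C(\rho)c_*^4$. This proves \eqref{upper}.
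\end{proof}

\end{document}
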